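# A theorem on the transcendence of almost all generalized Stieltjes constants at rational arguments and some related dimension formulæ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed forms are known for the first few generalized Stieltjes constants $\gamma_n(r/m)$, but for $n\geqslant1$ they do not reveal the arithmetic nature of these numbers. We prove unconditionally that, for every $n$, the numbers $1,\gamma_0(r/m),\ldots,\gamma_n(r/m)$ are linearly independent over the algebraic numbers for all but $o(m)$ integers $r\leqslant m$, whenever $\varphi(m)/m\to0$. This condition holds, for instance, for $m=N!$. Under the same condition, we find the asymptotic dimension of the space spanned by the $\gamma_n(r/m)$, $r\leqslant m$. Both theorems also apply to the sums $\zeta''(0,x)+\zeta''(0,1-x)$ occurring in the closed form of $\gamma_1(r/m)$. Finally, a second argument bounds the proportion of algebraic numbers among the $\gamma_n(r/N!)$, $n\geqslant1$, by $(ne^{-\gamma}+o(1))/\ln N$.

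## 1. Introduction and notations

### 1.1. Introduction

The Hurwitz $\zeta$-function $\zeta(s,x)=\sum_{k\geqslant0}(k+x)^{-s}$ has the expansion

$$
\zeta(s,x)=\frac1{s-1}+\sum_{n=0}^\infty\frac{(-1)^n\gamma_n(x)}{n!}(s-1)^n ,
$$

whose coefficients $\gamma_n(x)$ are the *generalized Stieltjes constants*. Those of order zero are well understood. We have $\gamma_0(x)=-\Psi(x)$, and Gauss' Digamma theorem writes $\Psi(r/m)+\gamma$ as a linear form in logarithms of algebraic numbers, with algebraic coefficients. Baker's theorem [1] therefore applies. Murty and Saradha [12] showed in this way that, for each $m>1$, at most one of the numbers $\gamma$ and $\Psi(r/m)$, with $r<m$ and $(r,m)=1$, is algebraic.

At the next order, Malmsten evaluated $\gamma_1(x)-\gamma_1(1-x)$ for rational $x$ in 1846. Blagouchine [4], who also gives the history of the subject, completed this to the formula

$$
\gamma_1\Big(\frac rm\Big)=A_m+(\gamma+\ln2\pi m)\Psi\Big(\frac rm\Big)+\pi\sum_{l=1}^{m-1}\sin\frac{2\pi rl}m\,\ln\Gamma\Big(\frac lm\Big)+\sum_{l=1}^{m-1}\cos\frac{2\pi rl}m\,\zeta''\Big(0,\frac lm\Big), \tag{1}
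$$

where $0<r<m$ and $A_m$ is an explicit constant independent of $r$. He asked about the transcendental nature of the sums $\zeta''(0,x)+\zeta''(0,1-x)$, and whether they can be eliminated from (1). Further evaluations were given by Coffey [5] and by Bayad and Rihane [3].

The closest arithmetic result known to us is due to Murty and Pathak [11]. It concerns Knopfmacher's constants $\gamma_n(r,m)$, which arise in the same way from $m^{-s}\zeta(s,r/m)$ [7]. For a prime $p>7$, they show that at least $(p-7)/2$ of the numbers $\gamma_1(r,p)$ are transcendental. Their proof assumes the conjecture of Gun, Murty and Rath [6] on the linear independence of the numbers $\ln\Gamma(r/p)$. For $n\geqslant1$, we know of no unconditional result covering a positive proportion of the rational arguments in $(0,1]$.

In this paper we obtain such results for every order. In Section 2 we show that, when $\varphi(m)/m\to0$, the numbers $\gamma_n(r/m)$, $1\leqslant r\leqslant m$, span over the algebraic numbers a space of dimension

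$$
\big(1+o(1)\big)\,\frac{\varphi(m)}{2\,n!}\,\ln^n\frac m{\varphi(m)} .
$$

We also show that $1,\gamma_0(r/m),\ldots,\gamma_n(r/m)$ are linearly independent for all but $o(m)$ values of $r$. This is the sense of "almost all" in the title. It applies to the sets $\{r/N!\}$, which increase to $\mathbb Q\cap(0,1]$. If fractions are instead ordered by the size of their denominators, we obtain a positive proportion.

The sums $\zeta''(0,x)+\zeta''(0,1-x)$ and Knopfmacher's constants are treated in Section 2.4. Section 3 gives a sharper count of the algebraic values. It shows, for example, that $\gamma_1(x)$ is transcendental for asymptotically at least 60% of the decimal fractions $x=r/10^N\leqslant1$. The method does not identify an individual transcendental value in $(0,1]$, and it gives nothing for prime $m$ or for the ordinary constants $\gamma_n=\gamma_n(1)$.

The starting point can be seen in the duplication formula

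$$
\gamma_1\Big(\frac x2\Big)+\gamma_1\Big(\frac{x+1}2\Big)-2\gamma_1(x)=2\ln2\cdot\Psi(x)-\ln^22 .
$$

More generally, suitable combinations of the $\gamma_n(r/m)$ are products $\ln p_1\cdots\ln p_n\cdot L(1,\chi)$. When $m$ has many small prime factors, these products far outnumber the quantities about which nothing is known. A theorem of Roy [13] shows that nearly all of them are linearly independent. Finite Fourier analysis then shows that every dense set of arguments accounts for a positive share of this dimension.

### 1.2. Notations

We write $\gamma$ for Euler's constant, $\Psi=\Gamma'/\Gamma$, and $\mathbb A\subset\mathbb C$ for the field of algebraic numbers. Unless stated otherwise, vector spaces, dimensions, tensor products and linear independence are over $\mathbb A$. The space spanned by $1$ and all logarithms of non-zero algebraic numbers is $\mathcal L$. It contains $\pi$. For a subspace $C\subset\mathbb C$, we denote by $C\mathcal L$ the span of the products of elements of $C$ and $\mathcal L$.

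The letter $p$ denotes a prime, $\varphi$ is Euler's function, and $\Omega(k)$ counts the prime factors of $k$ with multiplicity. We write $y_+=\max(y,0)$. Implied constants depend at most on $n$. We let $\omega$ be the number of distinct prime factors of $m$, and put

$$
\kappa=\kappa(m)=1+\ln\frac m{\varphi(m)},\qquad \rho_p=\frac{\varphi(m/p)}{\varphi(m)}\quad(p\mid m).
$$

Thus $1/p\leqslant\rho_p\leqslant1/(p-1)$, and the sum of any of these three quantities over $p\mid m$ is $\kappa+O(1)$. We use the classical bound $\varphi(m)\gg m/\ln\ln m$, $m\geqslant 16$, without comment. We have $\kappa\leqslant1+\omega$, and every fixed power of $1+\omega$ is $O(\varphi(m)/\kappa)$.

All Dirichlet characters $\chi$ are primitive, and $f=f_\chi$ is the conductor. The principal character has conductor $1$. Exactly $\varphi(d)$ characters satisfy $f_\chi\mid d$. Finally, $R_m=\{r/m:1\leqslant r\leqslant m\}$, and $O_d$ is the set of fractions in $(0,1]$ whose reduced denominator is $d$.

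## 2. Linear independence of the generalized Stieltjes constants at rational arguments

### 2.1. Products of logarithms of algebraic numbers

We use two results from transcendence theory.

**Baker's theorem** [1, Theorem 2.1]. *If logarithms $\lambda_1,\ldots,\lambda_k$ of non-zero algebraic numbers are linearly independent over $\mathbb Q$, then $1,\lambda_1,\ldots,\lambda_k$ are linearly independent over $\mathbb A$.*

**Roy's theorem** ([13]; stated in this form in the introduction of [14]). *If $V$ is a complex subspace of $\mathbb C^c$ with $V\cap\mathbb A^c=\{0\}$, then $\dim_{\mathbb A}(V\cap\mathcal L^c)\leqslant c\dim_{\mathbb C}V$.*

**Lemma 1.** *If $C\subset\mathbb C$ has finite dimension $c$, then the kernel of the multiplication map $C\otimes\mathcal L\to\mathbb C$ has dimension at most $c(c-1)$.*

*Proof.* Take a basis $\xi_1,\ldots,\xi_c$ of $C$. The hyperplane $V\subset\mathbb C^c$ given by $\sum\xi_jy_j=0$ contains no non-zero algebraic vector. The kernel is isomorphic to $V\cap\mathcal L^c$, so Roy's theorem applies. ∎

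The next lemma is essentially known; see Murty and Murty [10]. The use of Baker's theorem for such questions goes back to Baker, Birch and Wirsing [2].

**Lemma 2.** *The numbers $1$, $\pi$ and $L(1,\chi)$, where $\chi$ runs over the even non-principal characters, are linearly independent elements of $\mathcal L$. For odd $\chi$, we have $L(1,\chi)\in\pi\mathbb A$.*

*Proof.* The last statement is Dirichlet's formula for odd characters. For even non-principal $\chi$ with Gauss sum $\tau(\chi)$, his formula is

$$
L(1,\chi)=-\frac{\tau(\chi)}{2f}\sum_{a=1}^{f-1}\overline\chi(a)\ln\eta_{a/f},\qquad \eta_x=2-2\cos2\pi x .
$$

It suffices to consider the characters with $f\mid m$. Let $K_+$ be the multiplicative group of totally positive elements of $\mathbb Q(\cos(2\pi/m))$. The real logarithms of multiplicatively independent elements of $K_+$, together with $\pi i$, are independent over $\mathbb Q$. By Baker's theorem, the logarithm therefore induces an injection

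$$
\mathbb A\otimes_{\mathbb Z}K_+\longrightarrow\mathbb C/(\mathbb A+\pi\mathbb A).
$$

The element $\sum_a\overline\chi(a)\otimes\eta_{a/f}$ is non-zero, because $L(1,\chi)\neq0$. The automorphism $e^{2\pi i/m}\mapsto e^{2\pi ib/m}$, acting on $K_+$, multiplies it by $\chi(b)$. These elements belong to distinct eigencharacters, so they are linearly independent. ∎

Call a finite set $G$ of primes *free* if the $2^{|G|}$ products $\prod_{p\in A}\ln p$, $A\subset G$, are linearly independent. Algebraic independence of logarithms would make every set free. We need only the following statement on average.

**Lemma 3.** *For each $\chi$ with $f_\chi\mid m$, one can choose a free set $G_\chi$ of prime divisors of $m/f_\chi$ so that, for every $n\geqslant0$,*

$$
\sum_{f_\chi\mid m}\binom{|G_\chi|}n\geqslant\varphi(m)\Big\{\frac{\kappa^n}{n!}-O(\kappa^{n-1})\Big\}. \tag{2}
$$

*Proof.* Let $G$ be free, and let $C$ be the span of its $c=2^{|G|}$ products. Call $p\notin G$ *bad for $G$* if $G\cup\{p\}$ is not free. Then $\xi_p\ln p=\xi_p'$ for some $\xi_p,\xi_p'\in C$ with $\xi_p\neq0$. The tensors $\xi_p\otimes\ln p-\xi_p'\otimes1$ lie in the kernel of Lemma 1, and they are linearly independent by Baker's theorem. Hence at most $c(c-1)\leqslant4^{|G|}$ primes are bad for $G$, and none is bad for the empty set.

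Choose $\chi$ uniformly at random among the $\varphi(m)$ characters. Let $P_\chi$ be the set of prime divisors of $m/f_\chi$. By the Chinese remainder theorem, the events $p\in P_\chi$, for $p\mid m$, are independent and have probabilities $\rho_p$.

Examine the primes $p\mid m$ in increasing order, and let $G(p)$ be the set of primes accepted before $p$. Accept $p$ if it belongs to $P_\chi$ and is not bad for $G(p)$. The set $G_\chi$ of all accepted primes is free. Since $G(p)$ is independent of the event $p\in P_\chi$,

$$
\mathbf E\,|P_\chi\setminus G_\chi|=\mathbf E\sum_{p\mid m,\ p\text{ bad for }G(p)}\rho_p .
$$

Group the terms according to the largest element $q$ of $G(p)$. For a given $\chi$, this element determines $G(p)$. Moreover $|G(p)|\leqslant1+X_q$, where $X_q$ counts the elements of $P_\chi$ below $q$, and $\rho_p\leqslant1/q$. By Mertens' estimate,

$$
\mathbf E\,|P_\chi\setminus G_\chi|\leqslant\mathbf E\sum_{q\in P_\chi}\frac{4^{1+X_q}}q=\sum_{q\mid m}\frac{4\rho_q}q\prod_{p\mid m,\ p<q}(1+3\rho_p)\ll\sum_q\frac{\ln^3q}{q^2}\ll1,
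$$

where $q$ runs over primes. Thus $\mathbf E|G_\chi|\geqslant\kappa-O(1)$. For $n\geqslant1$, we have $\binom gn\geqslant(g-n)_+^n/n!$, and the right-hand side is convex in $g$. Jensen's inequality gives (2). The case $n=0$ is trivial. ∎

### 2.2. The multiplication theorem and Dirichlet characters

We first isolate the properties of $\zeta(s,x)$ that are needed. A family of Laurent series

$$
Z(t,x)=\sum_jz_j(x)\,t^j,\qquad x\in R_m,
$$

is called *admissible* if there are $\sigma\in\{0,1\}$ and Laurent series $\Lambda_\chi(t)$, $f_\chi\mid m$, with the following two properties.

**(A)** Whenever $f_\chi\mid d\mid m$,

$$
\sum_{a/d\in O_d}\chi(a)\,Z(t,a/d)=d^{\sigma+t}\prod_{p\mid d}\big(1-\chi(p)p^{-\sigma-t}\big)\cdot\Lambda_\chi(t). \tag{3}
$$

**(B)** The series $\Lambda_\chi$ has at most a simple pole if $\chi$ is principal, and no pole otherwise. For odd $\chi$, we have $\Lambda_\chi(0)\in\pi\mathbb A$. For even non-principal $\chi$, the numbers $\Lambda_\chi(0)$ are linearly independent elements of $\mathcal L$.

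The family $Z(t,x)=\zeta(1+t,x)$ is admissible, with $\sigma=1$ and $\Lambda_\chi(t)=L(1+t,\chi)$. Indeed, (A) follows from the Dirichlet series and (B) from Lemma 2. In this case $z_n(x)=(-1)^n\gamma_n(x)/n!$.

Fix an admissible family and $n\geqslant0$. For $u:R_m\to\mathbb A$, put $z_n(u)=\sum_xu(x)z_n(x)$. On each $O_d$, expand $u$ in the finite Fourier series

$$
u(a/d)=\sum_{f_\chi\mid d}\widehat u(d,\chi)\chi(a),\qquad\widehat u(d,\chi)=\frac1{\varphi(d)}\sum_{a/d\in O_d}u(a/d)\overline\chi(a).
$$

Introduce indeterminates $T_p$ and put

$$
T_k=\prod_{p^v\|k}T_p^v,\qquad E_{k,\chi}=\prod_{p^v\|k}\big\{p^\sigma(1+T_p)\big\}^{v-1}\big\{p^\sigma(1+T_p)-\chi(p)\big\}.
$$

After the substitution $T_p=p^t-1$, the right-hand side of (3) equals $f^{\sigma+t}E_{d/f,\chi}\Lambda_\chi(t)$.

By a *pair* we mean $(\chi,k)$ with $kf_\chi\mid m$. Define algebraic numbers $c_u(\chi,k)$ by the polynomial identities

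$$
\sum_{k\mid m/f}\widehat u(kf,\chi)\,E_{k,\chi}=\sum_{k\mid m/f}c_u(\chi,k)\,T_k . \tag{4}
$$

The polynomial $E_{k,\chi}$ involves only monomials $T_l$ with $l\mid k$, and its coefficient of $T_k$ is $k^\sigma$. Hence the $c_u(\chi,k)$ form a system of linear coordinates on the space of all $u$. By (3),

$$
z_n(u)=\sum_{(\chi,k)}c_u(\chi,k)\,g(\chi,k), \tag{5}
$$

where $g(\chi,k)$ is the coefficient of $t^n$ in $f^{\sigma+t}T_k\Lambda_\chi(t)$, with $T_p=p^t-1$. Put $\ell_k=\prod_{p^v\|k}\ln^vp$. The expansion of $T_k$ begins with $\ell_kt^{\Omega(k)}$. For non-principal $\chi$, it follows that

$$
g(\chi,k)=\begin{cases}f^\sigma\ell_k\,\Lambda_\chi(0),&\Omega(k)=n,\\ 0,&\Omega(k)>n.\end{cases} \tag{6}
$$

For principal $\chi$, we have $g(\chi,k)=0$ when $\Omega(k)>n+1$.

Call a pair *leading* if $\chi$ is even and non-principal and $\Omega(k)=n$. Let $\Phi(u)$ be the vector of the coordinates $c_u(\chi,k)$ at the leading pairs. The next lemma shows that $z_n(u)$ nearly determines $\Phi(u)$.

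**Lemma 4.** *Let $W,C\subset\mathbb C$ be finite-dimensional spaces with $\dim C\leqslant\kappa^n$. If $U$ is a space of functions $R_m\to\mathbb A$ with $z_n(U)\subset W+C\mathcal L$, then*

$$
\dim\Phi(U)\leqslant\dim W+\varphi(m)\dim C+O\big(\varphi(m)\kappa^{n-1}\big).
$$

*Proof.* Let $B$ be the span of the monomials of degree $n$ in the numbers $\ln p$, $p\mid m$. Then $\dim B\leqslant(1+\omega)^n$. Call a leading pair $(\chi,k)$ *good* if $k$ is a product of $n$ distinct primes from $G_\chi$. By (2) and Lemma A1 of the Appendix, only $O(\varphi(m)\kappa^{n-1})$ leading pairs are not good.

Let $Q$ be the span of the $g(\chi,k)$ over all pairs other than the good leading ones. Its non-zero generators are of four kinds:

- those with $\Omega(k)<n$, of which there are $O(\varphi(m)\kappa^{n-1})$ by Lemma A1;
- those with $\chi$ principal and $\Omega(k)\in\{n,n+1\}$, of which there are $O((1+\omega)^{n+1})$;
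- those with $\chi$ odd and $\Omega(k)=n$, which all lie in $\pi B$;
- those coming from leading pairs that are not good.

Consequently,

$$
\dim Q=O\big(\varphi(m)\kappa^{n-1}\big). \tag{7}
$$

Let $\mathcal L_0\subset\mathcal L$ be the span of the $\Lambda_\chi(0)$ with $\chi$ even and non-principal, and put

$$
\theta(u)=\sum_{(\chi,k)\text{ good}}c_u(\chi,k)\,f_\chi^\sigma\,\ell_k\otimes\Lambda_\chi(0)\ \in\ B\otimes\mathcal L_0 .
$$

By (B) and the freeness of the $G_\chi$, the tensors $\ell_k\otimes\Lambda_\chi(0)$ in this sum are linearly independent. Thus

$$
\dim\Phi(U)\leqslant\dim\theta(U)+O\big(\varphi(m)\kappa^{n-1}\big).
$$

By (5) and (6), multiplication maps $\theta(U)$ into $W+Q+C\mathcal L$. Some subspace $\Theta\subset\theta(U)$ of codimension at most $\dim W+\dim Q$ is therefore mapped into $C\mathcal L$. This means that $\Theta\subset C\otimes\mathcal L+K$, where $K$ is the kernel of $(B+C)\otimes\mathcal L\to\mathbb C$. By Lemma 1,

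$$
\dim K\leqslant(\dim B+\dim C)^2=O\big((1+\omega)^{2n}\big).
$$

A subspace of $\Theta$ of codimension at most $\dim K$ lies in $(C\otimes\mathcal L)\cap(B\otimes\mathcal L_0)\subset C\otimes\mathcal L_0$. The last space has dimension at most $\varphi(m)\dim C$. Adding these bounds proves the lemma. ∎

Our last lemma shows that no large set of arguments can avoid the leading coordinates.

**Lemma 5.** *Let $S\subset R_m$, and let $U_S$ be the space of functions $R_m\to\mathbb A$ supported on $S$. Then*

$$
|S|\ll\frac m{\varphi(m)\kappa^n}\dim\Phi(U_S)+\frac m\kappa .
$$

*Proof.* We may suppose that $\kappa$ is large in terms of $n$. Put $s(d)=\sum_{p\mid d,\,p>2}1/p$. If $r/m\in O_d$, every prime dividing $m$ but not $d$ divides $r$. Hence $s(d)<\kappa/2$ implies $\sum_{p\mid(r,m)}1/p\geqslant\kappa/4$. The mean of the latter sum over $r\leqslant m$ is $\sum_{p\mid m}p^{-2}<1$. After removing at most $4m/\kappa$ elements, we may thus suppose that $s(d)\geqslant\kappa/2$ for all denominators $d$ occurring in $S$.

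After removing at most half of the remaining elements, we may also suppose that either all these denominators are $\equiv2\pmod4$, or none is. Put $d'=d/2$ in the first case and $d'=d$ in the second. For each such $d$, let $Y_d$ be the set of even non-principal characters with

$$
f_\chi\mid d',\qquad\Omega(d'/f_\chi)=n,\qquad\chi(2)\neq1 .
$$

For $u\in U_S$, consider the leading coordinates $c_u(\chi,k)$ with $\chi\in Y_d$ and $k=d'/f_\chi$. By (4), such a coordinate involves only the $\widehat u(d_1,\chi)$ with $d'\mid d_1$. For denominators $d_1$ occurring in $S$, this implies $d\mid d_1$. The coefficient of $\widehat u(d,\chi)$ itself is $k^\sigma(2^\sigma-\chi(2))$ in the first case and $k^\sigma$ in the second. It is never zero.

When the denominators are ordered by size, the matrix of these coordinates is therefore block triangular. Up to non-zero row factors, its diagonal blocks are

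$$
\big(\overline\chi(a)\big),\qquad\chi\in Y_d,\quad a/d\in S\cap O_d .
$$

Such a block is a submatrix of the character table modulo $d$, so its singular values are at most $\sqrt{\varphi(d)}$. The sum of their squares is $|Y_d|\,|S\cap O_d|$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, whence

$$
\dim\Phi(U_S)\geqslant\sum_d\frac{|Y_d|}{\varphi(d)}\,|S\cap O_d| . \tag{8}
$$

It remains to estimate $|Y_d|$. Let $k$ be a product of $n$ distinct odd primes dividing $d$, and put $f=d'/k$. Then $f\not\equiv2\pmod4$. Also $f$ is large, because it has at least $s(d)-n$ prime factors. By Lemma A2, the number of characters of conductor $f$ in $Y_d$ is

$$
\gg f\Big(\frac{\varphi(f)}f\Big)^2\geqslant\frac d{2k}\cdot\frac{\varphi(d)}d\cdot\frac{\varphi(m)}m .
$$

By (14), the sum of $1/k$ over these $k$ is at least $(s(d)-n)^n/n!\gg\kappa^n$. Hence $|Y_d|/\varphi(d)\gg\kappa^n\varphi(m)/m$, and (8) gives the result. ∎

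### 2.3. Dimension formula and transcendence at almost all rational arguments

We can now prove the main results.

**Theorem 1.** *Let $V_n(m)$ be the space spanned over the algebraic numbers by $\gamma_n(r/m)$, $1\leqslant r\leqslant m$. For all $n\geqslant0$ and $m\geqslant1$,*

$$
\dim V_n(m)=\varphi(m)\Big\{\frac{\kappa^n}{2\,n!}+O(\kappa^{n-1})\Big\}. \tag{9}
$$

*Proof.* For each $k\mid m$, there are $\frac12\varphi(m/k)+O(1)$ even non-principal characters with conductor dividing $m/k$. At most $(1+\omega)^n$ divisors $k$ have $\Omega(k)=n$. By Lemma A1, the number of leading pairs is thus given by the right-hand side of (9). The upper bound follows from (5) and (7). For the lower bound, apply Lemma 4 to the space of all functions, with $W=V_n(m)$ and $C=0$. On this space $\Phi$ is surjective. ∎

**Theorem 2.** *Let $n\geqslant0$ and $m\geqslant1$. Let $W,C\subset\mathbb C$ be finite-dimensional spaces, which may depend on $m$. Then*

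$$
\frac1m\,\#\Big\{r\leqslant m:\ \gamma_n\Big(\frac rm\Big)\in W+C\mathcal L\Big\}\ \ll\ \frac1\kappa+\frac1{\kappa^n}\Big(\dim C+\frac{\dim W}{\varphi(m)}\Big).
$$

*Proof.* The statement is trivial if $\dim C>\kappa^n$. Otherwise, let $S$ be the set of the fractions $r/m$ being counted. Then $z_n(U_S)\subset W+C\mathcal L$. Insert the bound of Lemma 4 into Lemma 5. ∎

**Corollary 1.** *Fix $n\geqslant1$. For all but $O(m/\kappa)$ fractions $x\in R_m$, the numbers*

$$
1,\ \gamma_0(x),\ \gamma_1(x),\ \ldots,\ \gamma_n(x)
$$

*are linearly independent over the algebraic numbers, and $\gamma_1(x),\ldots,\gamma_n(x)$ are linearly independent modulo $\mathcal L$. For these $x$, the numbers $\gamma_j(x)$ and $\exp\gamma_j(x)$, $1\leqslant j\leqslant n$, are all transcendental.*

*Proof.* Apply Theorem 2 at order $0$ with $W=\mathbb A$ and $C=0$. At each order $1\leqslant j\leqslant n$, apply it with $C=\mathbb A$ and $W=V_0(m)+\cdots+V_{j-1}(m)$. By Theorem 1, this $W$ has dimension $O(\varphi(m)\kappa^{j-1})$. Each application excludes $O(m/\kappa)$ fractions. For any remaining $x$, the term of highest order in a non-trivial relation would give a contradiction. Finally, $\mathcal L$ contains every number which is algebraic or has an algebraic exponential. ∎

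Theorem 2 also shows that no formula of Gauss' type holds at the higher orders, even if $\ln\Gamma$ and finitely many arbitrary constants are allowed.

**Corollary 2.** *Let $n,N\geqslant1$, and let $\xi_1,\ldots,\xi_N$ be complex numbers, which may depend on $m$. Only $O(Nm/\kappa)$ fractions $x\in R_m$ admit a representation*

$$
\gamma_n(x)=\sum_{j=1}^N\xi_j\Big\{\lambda_j+\sum_{l=1}^{m-1}\beta_{j,l}\ln\Gamma\Big(\frac lm\Big)\Big\},\qquad\lambda_j\in\mathcal L,\quad\beta_{j,l}\in\mathbb A, \tag{10}
$$

*where $\lambda_j$ and $\beta_{j,l}$ may depend on $x$.*

*Proof.* Formulæ (5) and (6) use only (A) and the absence of poles. They therefore apply, for all $\chi$, to $\zeta(t,x)$ with $\sigma=0$ and $\Lambda_\chi(t)=L(t,\chi)$. Take the coefficient of $t$. Since $L(0,\chi)$ is algebraic, every $g(\chi,k)$ with $k>1$ lies in $\mathcal L$. The numbers $\ln\Gamma(x)=\zeta'(0,x)-\zeta'(0,1)$, $x\in R_m$, thus lie in $W_0+\mathcal L$ for some $W_0$ of dimension at most $\varphi(m)$. Apply Theorem 2 with $C=\sum\xi_j\mathbb A$ and $W=\sum\xi_jW_0$. ∎

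**Corollary 3.** *Order the reduced fractions in $(0,1]$ by their denominators. For each $n\geqslant1$, those satisfying the conclusions of Corollary 1 have positive lower density.*

*Proof.* If $m_0\mid m$, then $\kappa(m)\geqslant\kappa(m_0)$. We can therefore choose $m_0$ so that the conclusions hold for at least half of $R_m$ whenever $m_0\mid m$. For some $\delta>0$ and all large $X$, they then hold for at least $\delta X^2$ couples $(r,m)$ with $r\leqslant m\leqslant X$. Fix an integer $g>2/\delta$. At most $\sum_{k>g}(X/k)^2\leqslant X^2/g$ couples have greatest common divisor exceeding $g$. The remaining couples represent each fraction at most $g$ times, which gives at least $\delta X^2/(2g)$ fractions. ∎

### 2.4. Consequences for the sum $\zeta''(0,x)+\zeta''(0,1-x)$

The proofs of Theorems 1 and 2 and of Corollaries 1 and 2 apply to any admissible family, with $z_n$ in place of $\gamma_n$. Consider

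$$
Z(t,x)=\frac{\zeta(t,x)+\zeta(t,1-x)}t\quad(0<x<1),\qquad Z(t,1)=\frac{2\zeta(t)}t .
$$

Property (A) holds with $\sigma=0$ and $\Lambda_\chi(t)=(1+\chi(-1))L(t,\chi)/t$. This series vanishes for odd $\chi$ and has a simple pole for principal $\chi$. For even non-principal $\chi$, the functional equation gives $L(0,\chi)=0$ and

$$
\Lambda_\chi(0)=2L'(0,\chi)=\tau(\chi)L(1,\overline\chi).
$$

Thus (B) follows from Lemma 2. The family $m^{-1-t}\zeta(1+t,x)$ is also admissible, with $\sigma=1$ and $\Lambda_\chi(t)=m^{-1-t}L(1+t,\chi)$. We have proved the following.

**Theorem 3.** *Theorems 1 and 2 and Corollaries 1 and 2 remain true if the $\gamma_n(r/m)$ are replaced throughout by Knopfmacher's constants $\gamma_n(r,m)$. They also remain true for the sums*

$$
\zeta^{(n+1)}\Big(0,\frac rm\Big)+\zeta^{(n+1)}\Big(0,1-\frac rm\Big),\qquad0<r<m .
$$

*In particular, for all but $O(m/\kappa)$ fractions $x\in R_m$, the sum $\zeta''(0,x)+\zeta''(0,1-x)$ is transcendental and lies outside $\mathcal L$.*

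**Nota Bene.** The first three terms of (1) have the form (10), with the four constants $A_m$, $\pi$, $\gamma+\ln2\pi m$ and $\gamma(\gamma+\ln2\pi m)$. By Corollary 2, when $\kappa$ is large, the last sum in (1) cannot be absorbed into terms of this kind for most $r$. This answers a linear form of the question raised in [4]. It does not exclude arbitrary elementary expressions, such as sums of unboundedly many products of two logarithms.

## 3. A sharper bound for the number of algebraic values

If only transcendence is required, the exceptional set can be made much smaller for denominators such as $N!$. We also obtain results for the powers of a fixed integer.

Let $P$ be a finite set of primes. Denote by $B_j$ the span of the monomials of degree at most $j$ in the numbers $\ln p$, $p\in P$, and put $h(j)=\dim B_j$. Thus $1\leqslant h(j)\leqslant(j+1)^{|P|}$.

**Lemma 6.** *Let $n\geqslant1$ and $M\geqslant3$. Let $\mathcal D$ be a set of at most $J$ divisors $d\geqslant3$ of $M$, where $J$ is an integer. Suppose that each $d\in\mathcal D$ has the same prime divisors as $M$, and that all prime divisors of $M/d$ belong to $P$. Then, for every integer $D\geqslant0$, the number of $x\in\bigcup_{d\in\mathcal D}O_d$ with $\gamma_n(x)$ algebraic is at most*

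$$
n\,\varphi(M)\,\frac{h(D+n)}{h(D)}+2J\,h(D+J)^2 .
$$

*Proof.* Let $q$ be an odd prime factor of $M$, or $q=4$ if there is none. Then $q$ divides every $d\in\mathcal D$. Split the integers $b\leqslant M$ coprime to $M$ into two halves, according as the least positive residue of $b$ modulo $q$ is below or above $q/2$. The map $b\mapsto M-b$ exchanges the halves.

For $x=a/d\in O_d$, the set $I_x=\{1\leqslant b\leqslant M:b\equiv a\bmod d\}$ lies in one half. Fix a half $H$, and let $S$ be the set of those $x$ being counted for which $I_x\subset H$. It suffices to prove half of the stated bound for $|S|$.

Put $C=B_{D+J}$ and $c=\dim C$. We first claim that

$$
Y=\Big\{w\in C^H:\ \sum_{b\in H}w(b)\Psi(b/M)\in C\Big\}\quad\text{satisfies}\quad\dim Y\leqslant c^2 . \tag{11}
$$

The condition $\sum w(b)=0$ defines a subspace of $Y$ of codimension at most $c$. By Gauss' theorem, $\Psi(b/M)+\gamma\in\mathcal L$. On this subspace, the map

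$$
w\longmapsto\sum_bw(b)\otimes\big(\Psi(b/M)+\gamma\big)-\Big(\sum_bw(b)\Psi(b/M)\Big)\otimes1
$$

therefore takes values in the kernel of Lemma 1. It remains to show that it is injective.

Suppose that the image of $w$ is zero. Each component $w'\in\mathbb A^H$ of $w$ in a basis of $C$ then satisfies $\sum w'(b)=0$ and $\sum w'(b)\Psi(b/M)\in\mathbb A$. Extend $w'$ by zero to the other half, and expand it in characters. The principal character does not occur. For the others, (3) gives

$$
\sum_{b/M\in O_M}\chi(b)\Psi(b/M)=-M\prod_{p\mid M}\Big(1-\frac{\chi(p)}p\Big)\cdot L(1,\chi).
$$

By Lemma 2, no even character occurs in $w'$. Thus $w'$ is odd. Since it is supported on one half, it vanishes. This proves (11).

For $x\in S\cap O_d$, put $\lambda_x=\ln(d/M)\in B_1$. Let $v_x\in\mathbb Q^H$ be $d/M$ times the indicator function of $I_x$. The multiplication theorem reads

$$
\zeta(1+t,x)=e^{\lambda_xt}\sum_{b\in H}v_x(b)\,\zeta(1+t,b/M).
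$$

For $u\in\mathbb C^S$, put $\mu_j(u)=\sum_xu(x)\lambda_x^jv_x\in\mathbb C^H$. Comparing the coefficients of $t^n$, we obtain

$$
\sum_{x\in S}u(x)z_n(x)=\sum_{j=0}^{n+1}\frac1{j!}\sum_{b\in H}\mu_j(u)(b)\,z_{n-j}(b/M). \tag{12}
$$

Here $z_{-1}=1$ and $z_0=-\Psi$, while $z_n(x)$ is algebraic for $x\in S$.

Let $\mathcal N_j$ be the space of $u\in B_D^S$ with $\mu_0(u)=\cdots=\mu_{j-1}(u)=0$. Counting the conditions gives

$$
\dim\mathcal N_n\geqslant|S|\,h(D)-n\,|H|\,h(D+n). \tag{13}
$$

Suppose that $n\leqslant j<J$ and $u\in\mathcal N_j$. Apply (12) to the function $\lambda_x^{j-n}u(x)$. The first $n$ terms on the right vanish. The last term and the left-hand side lie in $B_{D+j+1}\subset C$. Hence $\mu_j(u)\in Y$, and (11) gives

$$
\dim\mathcal N_j-\dim\mathcal N_{j+1}\leqslant c^2 .
$$

On the other hand, $\mathcal N_J=0$. Indeed, distinct denominators give distinct values of $\lambda_x$, and there are at most $J$ of them. For $u\in\mathcal N_J$, Vandermonde's determinant shows that $\sum_{x\in S\cap O_d}u(x)v_x=0$ for each $d$. The vectors in this sum have disjoint supports, so $u=0$.

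It follows that $\dim\mathcal N_n\leqslant Jc^2$. Together with (13) and $|H|=\varphi(M)/2$, this proves the lemma. ∎

**Theorem 4.** *Fix $n\geqslant1$. As $m\to\infty$, the number of $r\leqslant m$ for which $\gamma_n(r/m)$ is algebraic is at most*

$$
\big(n+o(1)\big)\prod_{p^v\|m}\big(1+\varphi(p^v)\big).
$$

*Proof.* Put

$$
\vartheta=\ln\ln m,\qquad y=\vartheta^{-4}\ln m,\qquad J=\lceil\exp\vartheta^3\rceil,
$$

and let $P$ be the set of prime divisors of $m$ not exceeding $y$. Let $k(r)$ be the largest divisor of $(r,m)$ composed of primes from $P$. The mean of $\ln k(r)$ over $r\leqslant m$ is at most $\sum_{p\leqslant y}\ln p/(p-1)=O(\vartheta)$. Hence $k(r)>J$ for only $O(m/\vartheta^2)=o(\varphi(m))$ values of $r$. Discard these, and also the fractions $1/2$ and $1$.

For each remaining denominator $d$, obtain $M$ from $d$ by raising the exponent of every $p\in P$ which divides $d$ to its exponent in $m$. Group the denominators according to $M$. Since $M/d$ divides $k(r)$, each group has at most $J$ members, and Lemma 6 applies to it. The number of groups is at most the number of divisors of $m$, which is $m^{o(1)}$.

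Let $K=\lceil\ln m\rceil$. The product of the ratios $h(D+n)/h(D)$ over $D=0,n,\ldots,(K-1)n$ is $h(Kn)$. For one of these $D$, therefore,

$$
\frac{h(D+n)}{h(D)}\leqslant(Kn+1)^{y/K}=1+o(1).
$$

For large $m$ we have $D\leqslant J$, so that $Jh(D+J)^2\leqslant J(2J+1)^{2y}=m^{o(1)}$. The total count is thus at most $(n+o(1))\sum_M\varphi(M)+o(\varphi(m))$. Here

$$
\sum_M\varphi(M)\leqslant\prod_{p^v\|m,\ p\leqslant y}\big(1+\varphi(p^v)\big)\prod_{p^v\|m,\ p>y}p^v\ \leqslant\ \prod_{p^v\|m}\big(1+\varphi(p^v)\big)\prod_{p\mid m,\ p>y}\Big(1-\frac1p\Big)^{-1}.
$$

At most $(\ln m)/\vartheta$ prime divisors of $m$ exceed $\ln m$. By Mertens' theorem,

$$
\sum_{p\mid m,\ p>y}\frac1p\leqslant\sum_{y<p\leqslant\ln m}\frac1p+\frac1\vartheta=o(1).
$$

The last product in the bound for $\sum_M\varphi(M)$ therefore tends to $1$. Since $\varphi(m)\leqslant\prod(1+\varphi(p^v))$, the theorem follows. ∎

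**Corollary 4.** *Fix $n\geqslant1$ and an integer $b\geqslant2$, and let $N\to\infty$. The proportion of $x\in R_m$ with $\gamma_n(x)$ algebraic is at most*

$$
n\,\frac{\varphi(b)}b+o(1)\quad\text{for }m=b^N,\qquad\qquad\frac{ne^{-\gamma}+o(1)}{\ln N}\quad\text{for }m=N!\,.
$$

*Proof.* The product in Theorem 4 is asymptotic to $\varphi(m)$ as soon as $\sum_{p^v\|m}1/\varphi(p^v)\to0$. This is clear for $m=b^N$. For $m=N!$, the primes $p\leqslant N/2$ have $v\geqslant2$, and their contribution tends to zero by dominated convergence. The primes $N/2<p\leqslant N$ contribute $o(1)$ by Mertens' theorem, which also gives $\varphi(N!)/N!\sim e^{-\gamma}/\ln N$. ∎

**Nota Bene.** For $n=1$, both bounds in Corollary 4 amount to $(1+o(1))\varphi(m)$ exceptions, and this is the limit of the present method. In (3), one may replace each $L(1+t,\chi)$ by $L(1+t,\chi)+\beta_\chi t$ without changing $z_{-1}$, $z_0$ or admissibility. The factors $1-\chi(p)/p$ do not vanish, so the complex numbers $\beta_\chi$ can be chosen to make $z_1$ vanish at all $\varphi(m)$ points of $O_m$. Any further improvement thus requires information about the numbers $L'(1,\chi)$ themselves.

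## Appendix A. Two counting lemmas for Dirichlet characters

Consider finitely many numbers in $[0,1]$ with sum $\rho$, and let $s_j$ be their $j$th elementary symmetric function. Summing over ordered choices of $j$ distinct terms gives

$$
(\rho-j)_+^j\leqslant j!\,s_j\leqslant\rho^j , \tag{14}
$$

where all three expressions are $1$ for $j=0$.

**Lemma A1.** *For $0\leqslant j\leqslant n$, the number of pairs $(\chi,k)$ with $kf_\chi\mid m$ and $\Omega(k)=j$ is*

$$
\sum_{k\mid m,\ \Omega(k)=j}\varphi(m/k)=\varphi(m)\Big\{\frac{\kappa^j}{j!}+O(\kappa^{j-1})\Big\}.
$$

*Proof.* For squarefree $k$, we have $\varphi(m/k)=\varphi(m)\prod_{p\mid k}\rho_p$. By (14), these terms contribute the stated amount. For any $k\mid m$, we have $\varphi(m/k)\leqslant\varphi(m)\prod_{p^v\|k}(p-1)^{-v}$. The other terms, which occur only for $j\geqslant2$, therefore contribute at most

$$
\varphi(m)\sum_p\frac1{(p-1)^2}\cdot\Big(\sum_{p\mid m}\frac1{p-1}\Big)^{j-2}\ll\varphi(m)\kappa^{j-2}.\qquad∎
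$$

**Lemma A2.** *If $f\not\equiv2\pmod4$ is sufficiently large, there are $\gg\varphi(f)^2/f$ even characters of conductor $f$ with $\chi(2)\neq1$.*

*Proof.* The number of characters of conductor $f$ is

$$
f\prod_{p\|f}\Big(1-\frac2p\Big)\prod_{p^2\mid f}\Big(1-\frac1p\Big)^2\ \geqslant\ \frac{\varphi(f)^2}f\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).
$$

By Möbius inversion, the sum of $\chi(-1)$ over them is $\sum_{k\mid(f,2)}\varphi(k)\mu(f/k)=O(1)$. Thus half of them, up to $O(1)$, are even. The equality $\chi(2)=1$ requires $f$ to be odd, and the order of $2$ modulo $f$ then exceeds $\log_2f$. It therefore holds for at most $\varphi(f)/\log_2f=o(\varphi(f)^2/f)$ characters. ∎
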